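\documentclass{amsart}
\title{Radford's Formula via the Adjoint of the Antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}

\begin{document}

\begin{abstract}
In Section 1 we recall Radford's formula for $S^4$, as proved by Kadison and
Stolin for FH-algebras over any commutative ring, and compare its proofs.
In Section 2 we construct the objects occurring in the formula. In Section 3
we prove it from one identity for the adjoint of $S$, without Nakayama
automorphisms, dual bases or the inverse of $S$. In Section 4 the bijectivity
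of $S$, the Nakayama automorphism and Radford's second formula come out as
corollaries. Section 5 concerns the order of $S$ and corrects two statements
on the order of group-like elements.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra with antipode $S$ over a commutative ring $k$.
Assume that $H$ is a Frobenius algebra whose Frobenius homomorphism $f$ is a
right integral in $H^*$. Such an $H$ is called an \emph{FH-algebra}; every
finite dimensional Hopf algebra over a field is one \cite{LS,Par}. Let
$m\in H^*$ and $b\in H$ be the right distinguished group-like elements. The
main theorem of Kadison and Stolin \cite[Theorem 4.8]{KS} is Radford's formula
in this generality:
\begin{equation}
S^4(a)=b\,(m^{-1}\rh a\lh m)\,b^{-1}\qquad(a\in H).
\label{eq:radford}
\end{equation}

We give a simpler proof of this theorem. Its idea is clearest when
$m=\epsilon$ and $b=1$. In that case $S$ is self-adjoint for the Frobenius
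form, that is, $f(xS(y))=f(S(x)y)$, and in particular $f\circ S=f$. Since
$S^2$ is multiplicative,
\[
f(S^4(a)\,y)=f(S^2(a)S^2(y))=f(S^2(ay))=f(ay),
\]
whence $S^4=\Id$. In general the adjoint of $S$ is $x\mapsto S(m\rh x)b$, and
the same line gives Equation~\ref{eq:radford}.

Over a field the formula is due to Larson \cite{Lar} in the unimodular case
and to Radford \cite{Rad76} in general, and both already work with a
nonsingular bilinear form on $H$. Several short proofs have been found since.
Schneider \cite{Sch}, Kadison--Stolin \cite{KS} and Delvaux--Van Daele--Wang
\cite{DVW} derive two formulas for Nakayama automorphisms and compare them.
Radford \cite{Rad94} uses the trace function. Beattie--Bulacu--Torrecillas
\cite[Section 1.2]{BBT} use the bijection $H^*\to H$ defined by an integral
$t$, and first prove a formula for the transpose of $\Delta(t)$. There are also
a diagrammatic proof \cite{Kup} and a categorical one \cite{ENO}.

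The closest earlier work is that of Ferrer Santos and Haim \cite{FH} on
biFrobenius algebras over a field. Our Lemma~\ref{lem:adjoint}, which computes
the adjoint of $S$, is their Equation (7) in other notation. They go on to
expand $S^2$ in terms of $\Delta(t)$, and rewrite the result by means of
$S^{-1}$ and two further identities for integrals.

What is new here, to our knowledge, is that this lemma alone suffices: one
applies it to the two sides of $S^2(a)S^2(y)=S^2(ay)$ and cancels $f$. The proof
therefore needs no Nakayama automorphism, dual bases, left integral, trace
formula, Hopf module, Frobenius structure on $H^*$, or formula for the
transpose of $\Delta(t)$. Nor does it need the bijectivity of $S$, which is an
input in \cite{BBT,DVW,FH,KS} and a consequence here.

Section 2 contains standard material, included with proofs so that nothing from
\cite{KS} is assumed. A reader who knows what $m$ and $b$ are may go directly
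to Section 3, which is the whole proof. In Section 4 we recover Lemma 4.5 and
Theorem 4.6 of \cite{KS}. In Section 5 we apply the formula to the order of
$S$, and show that Theorems 7.3 and 7.7 of \cite{KS}, on the order of
group-like elements, fail as stated.

\section{A brief review of FH-algebras}

We write $\Delta(a)=\sum a_1\otimes a_2$, and $p*q$ for the convolution product
in $H^*=\Hom_k(H,k)$. The algebra $H^*$ has commuting left and right actions on
$H$, given by $p\rh a=\sum a_1p(a_2)$ and $a\lh p=\sum p(a_1)a_2$. An antipode
is an anti-homomorphism of algebras and of coalgebras. An algebra homomorphism
$p:H\to k$ has convolution inverse $p\circ S$, so that $p\circ S^2=p$.

\begin{definition}
An \emph{FH-algebra} is a bialgebra $H$, finitely generated and projective over
$k$, together with $f\in H^*$ such that $c\mapsto f(c\,-)$ is a bijection
$H\to H^*$, and $f$ is a \emph{right integral}:
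\[
\sum f(x_1)x_2=f(x)1\qquad(x\in H).
\]
The \emph{right norm} is the element $t\in H$ with $f(tx)=\epsilon(x)$ for all
$x\in H$.
\end{definition}

In particular $f$ is \emph{nondegenerate}: if $f(cy)=f(c'y)$ for all $y$, then
$c=c'$. Since $f(t)=1$, we have $\sum f(t_1)t_2=1$. Put
\[
m(x):=f(xt),\qquad b:=\sum t_1f(t_2).
\]
The next proposition is well known (cf.\ \cite{Par}). It says that $m$ and $b$
are the \emph{right distinguished group-like elements} as defined in \cite{KS}.

\begin{prop}\label{prop:review}
Let $H$ be an FH-algebra.
\begin{enumerate}
\item $tx=\epsilon(x)t$ and $xt=m(x)t$ for all $x\in H$, and $m$ is an algebra
homomorphism.
\item $H$ has an antipode $S$.
\item $p*f=p(b)f$ for all $p\in H^*$, and $b$ is group-like, hence invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By nondegeneracy, $f(txy)=\epsilon(x)f(ty)$ gives $tx=\epsilon(x)t$. Then
$f(xty)=m(x)f(ty)$ gives $xt=m(x)t$. Finally $m(xy)=f(xyt)=m(x)m(y)$ and
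$m(1)=1$.

(2) Put $S(x)=\sum f(t_1x)t_2$. Then $\sum S(x_1)x_2=f(tx)1=\epsilon(x)1$, so
$S$ is a left inverse of $\Id$ in the convolution algebra $\End_k(H)$. This
algebra is a finitely generated $k$-module, and a surjective endomorphism of
such a module is injective \cite{Vas}. Hence its one-sided inverses are
two-sided.

(3) Let $g=f(c\,-)$ be any right integral in $H^*$. For $x\in H$,
\[
\sum f(c_1x)c_2=\sum f(c_1x_1)c_2x_2S(x_3)=\sum f(cx_1)S(x_2)=f(cx)1 .
\]
Applying $q\in H^*$ and using nondegeneracy, we get $q\rh c=q(1)c$. Applying
$\epsilon$, we get $q(c)=\epsilon(c)q(1)$ for all $q$. Thus $c=\epsilon(c)1$,
so $g$ is a scalar multiple of $f$, namely $g=g(t)f$. For the right integral
$g=p*f$ this reads $p*f=p(b)f$. It follows that $p\mapsto p(b)$ is an algebra
homomorphism $H^*\to k$. As $H$ is finitely generated projective, this means
that $b$ is group-like.
\end{proof}

\section{The fourth power of the antipode}

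Since $x\mapsto m\rh x$ is an algebra homomorphism, the map
\[
\sigma(x):=S(m\rh x)=\sum S(x_1)m(x_2)
\]
is an algebra anti-homomorphism of $H$.

\begin{lemma}\label{lem:adjoint}
For all $x,y$ in an FH-algebra $H$,
\begin{equation}
f(x\,S(y))=f(\sigma(x)\,b\,y).
\label{eq:adjoint}
\end{equation}
\end{lemma}

\begin{proof}
The antipode axioms and Proposition~\ref{prop:review}(1) give
\begin{align}
\sum t_1y\otimes t_2&=\sum\Delta(ty_1)\,(1\otimes S(y_2))
 =\sum t_1\otimes t_2S(y),\label{eq:right}\\
\sum t_1\otimes xt_2&=\sum(S(x_1)\otimes1)\,\Delta(x_2t)
 =\sum\sigma(x)t_1\otimes t_2.\label{eq:left}
\end{align}
Hence
$\sum t_1\otimes xt_2S(y)=\sum t_1y\otimes xt_2=\sum\sigma(x)t_1y\otimes t_2$.
Apply $f\otimes f$, recalling that $\sum f(t_1)t_2=1$ and $\sum t_1f(t_2)=b$.
\end{proof}

\begin{theorem}\label{th:main}
If $H$ is an FH-algebra over a commutative ring $k$, then for every $a\in H$
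\[
S^4(a)=b\,(m^{-1}\rh a\lh m)\,b^{-1}.
\]
\end{theorem}

\begin{proof}
Using the lemma twice, we have $f(x\,S^2(y))=f(\sigma(b)\,\sigma^2(x)\,b\,y)$.
Apply this to both sides of $S^2(a)\cdot S^2(y)=1\cdot S^2(ay)$:
\[
f\bigl(\sigma(b)\,\sigma^2(S^2a)\,b\,y\bigr)=f\bigl(\sigma(b)\,b\,a\,y\bigr)
\qquad(y\in H).
\]
Since $f$ is nondegenerate and $b$, $\sigma(b)$ are invertible,
$\sigma^2(S^2a)=bab^{-1}$. By the definition of $\sigma$ we have
$\sigma^2(x)=\sum m^{-1}(x_1)S^2(x_2)m(x_3)$. As $m^{\pm1}\circ S^2=m^{\pm1}$,
we have shown that
\begin{equation}
S^4(m\rh a\lh m^{-1})=bab^{-1}.
\label{eq:inner}
\end{equation}
Now replace $a$ by $m^{-1}\rh a\lh m$.
\end{proof}

\section{Some further formulas}

The following known facts precede the theorem in \cite{KS}. Here they follow
from Section 3.

\begin{corollary}\label{cor:further}
Let $H$ be an FH-algebra.
\begin{enumerate}
\item The antipode is bijective.
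\item The Nakayama automorphism, defined by $f(za)=f(\eta(a)z)$ for all
$z\in H$, is $\eta(a)=S^2(a\lh m^{-1})$.
\item $\sum t_2\otimes t_1=\sum b^{-1}S^2(t_1)\otimes t_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the theorem, $S^4$ is bijective.

(2) Equation~\ref{eq:adjoint}, first with $x=1$ and then with $x=S(a)$, gives
\[
f(bya)=f(S(ya))=f(S(a)S(y))=f(\sigma(Sa)\,by).
\]
As $by$ runs through $H$, we obtain $\eta(a)=\sigma(Sa)=S^2(a\lh m^{-1})$.

(3) By (1) and (2), every functional on $H$ has the form $p=f(-\,S(y))$. Since
$H$ is finitely generated projective, it suffices to compare the two sides
after applying $\Id\otimes p$. By Equation~\ref{eq:right}, the left side
becomes $\sum f(t_1S(y))t_2=S^2(y)$. The same equation gives
$\sum t_1f(t_2S(y))=by$, so the right side becomes $b^{-1}S^2(by)=S^2(y)$.
\end{proof}

\section{Orders of the antipode and of group-like elements}

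\begin{corollary}
Let $H$ be an FH-algebra. If $b^N=1$ and $m^N=\epsilon$, then
$S^{4N}=\eta^{2N}=\Id$. If $k$ is reduced, one may take for $N$ the least
common multiple of the local ranks of $H$.
\end{corollary}

\begin{proof}
The maps $S^2$, $a\mapsto m\rh a$ and $a\mapsto a\lh m$ commute. So the first
claim follows by taking powers in Equation~\ref{eq:inner} and in
Corollary~\ref{cor:further}(2). Over a field, the order of a group-like element
divides the dimension of the Hopf algebra \cite{NZ}. If $k$ is reduced, each of
$H$ and $H^*$ embeds in the product of its fibres over the prime ideals of $k$,
which gives the second claim.
\end{proof}

Corollaries 7.8 and 7.9 of \cite{KS} state this bound for every Noetherian ring
$k$. We neither prove nor disprove them. They are derived there from two
statements on group-like elements which are false, as the next remarks show.
Neither statement has any bearing on Theorem~\ref{th:main}.

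\begin{remark}
By \cite[Theorem 7.3]{KS}, over a local ring of positive characteristic a
group-like element would have the same order as its reduction modulo the
maximal ideal. Let $H$ be the algebra of $\mathbf Z/4$-valued functions on a
group of order $2$. The sign character $(1,-1)$ is group-like of order $2$, but
it reduces to $1$.
\end{remark}

\begin{remark}
By \cite[Theorem 7.7]{KS}, a group-like element in a Hopf algebra of rank $n$
over a Noetherian ring would have order dividing $n$. For cocommutative Hopf
algebras this is Grothendieck's question whether a finite flat group scheme is
killed by its order (see \cite{Tor}). The following counterexample is not ours:
we recall it from a 2026 announcement by A.~Mathew of an example found with AI
assistance. Since both the example and its attribution are quoted from memory,
we verify it in full.

Let $R=\mathbf Z[r,s]/(r^3,s^3,r^2s+2)$. As an abelian group, $R$ is generated
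by the monomials $r^is^j$ $(0\le i,j\le2)$, with defining relations
$2\cdot1=-r^2s$, $2s=-r^2s^2$, and $2w=0$ for the other seven monomials $w$.
Thus $4=2r=2s^2=0$ and $2s\neq0$. The commutative algebra
\[
A=R[U,V]/(V^2-r^2V,\ U^2-rsU+s^2V)
\]
is $R$-free on $1,U,V,UV$. In it $(1+rU)^2=1+2sV$ and $(1+sV)^2=1$. Hence
$\ell=(1+rU)(1+sV)$ satisfies $\ell^2=1+2sV$ and
\[
r^2(\ell-1)=-2V,\qquad s^2(\ell-1)=rs^2U,\qquad
\ell\,(2U+rs(\ell-1))=rs^2V .
\]
Put $\Delta U=U\otimes1+\ell\otimes U$, $\Delta V=V\otimes\ell+1\otimes V$ and
$\epsilon(U)=\epsilon(V)=0$. These define algebra homomorphisms, because
\begin{align*}
(\Delta V)^2-r^2\Delta V&=V\otimes\ell\,(r^2(\ell-1)+2V)=0,\\
(\Delta U)^2-rs\Delta U+s^2\Delta V
&=V\otimes s^2(\ell-1)+\ell\,(2U+rs(\ell-1))\otimes U\\
&\qquad+s^2(1-\ell^2)\otimes V\\
&=2rs^2\,V\otimes U=0 .
\end{align*}
For $u=1\otimes rU$ and $v=sV\otimes1$ we have $2u=u^2v=uv^2=0$, so that
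$(1+u+uv)(1+v+uv)=(1+u)(1+v)$. Therefore
\[
\Delta\ell=\bigl((1+rU)\otimes(1+sV)\bigr)(1+u+uv)(1+v+uv)=\ell\otimes\ell .
\]
Coassociativity and the counit laws now hold on $U$ and $V$, so $A$ is a
bialgebra.

The $n$-th convolution power of $d=\Id_A$ is the algebra homomorphism that
multiplies $U$ and $V$ by $c_n=1+\ell+\dots+\ell^{n-1}$. Here
$c_4=(1+\ell)(1+\ell^2)=2sV$ and $c_8=(1+\ell^4)c_4=2c_4=0$. So $d^8$ is the
convolution unit and $d^7$ is an antipode, while $d^4(U)=2sUV\ne0$. Finally let
$k$ be the finite ring $A$, and let $H=\Hom_R(A,k)$ be the $k$-dual of the Hopf
algebra $k\otimes_RA$. Then $H$ is free of rank $4$, and $d\in H$ is a
group-like element of order $8$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBT} M.~Beattie, D.~Bulacu and B.~Torrecillas, Radford's $S^4$ formula
for co-Frobenius Hopf algebras, \emph{J. Algebra} \textbf{307} (2007),
330--342; arXiv:math/0511535.

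\bibitem{DVW} L.~Delvaux, A.~Van Daele and S.~Wang, A note on Radford's $S^4$
formula, arXiv:math/0608096.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, An analogue of Radford's
$S^4$ formula for finite tensor categories, \emph{Int. Math. Res. Not.} (2004),
no.~54, 2915--2933.

\bibitem{FH} W.~Ferrer Santos and M.~Haim, Radford's formula for biFrobenius
algebras and applications, arXiv:math/0606572.

\bibitem{KS} L.~Kadison and A.A.~Stolin, An approach to Hopf algebras via
Frobenius coordinates I, arXiv:math/0103001 (whose numbering we follow);
\emph{Beitr\"age Algebra Geom.} \textbf{42} (2001), 359--384.

\bibitem{Kup} G.~Kuperberg, Non-involutory Hopf algebras and 3-manifold
invariants, \emph{Duke Math. J.} \textbf{84} (1996), 83--129.

\bibitem{Lar} R.G.~Larson, Characters of Hopf algebras, \emph{J. Algebra}
\textbf{17} (1971), 352--368.

\bibitem{LS} R.G.~Larson and M.E.~Sweedler, An associative orthogonal bilinear
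form for Hopf algebras, \emph{Amer. J. Math.} \textbf{91} (1969), 75--94.

\bibitem{NZ} W.D.~Nichols and M.B.~Zoeller, A Hopf algebra freeness theorem,
\emph{Amer. J. Math.} \textbf{111} (1989), 381--385.

\bibitem{Par} B.~Pareigis, When Hopf algebras are Frobenius algebras,
\emph{J. Algebra} \textbf{18} (1971), 588--596.

\bibitem{Rad76} D.E.~Radford, The order of the antipode of a finite dimensional
Hopf algebra is finite, \emph{Amer. J. Math.} \textbf{98} (1976), 333--355.

\bibitem{Rad94} D.E.~Radford, The trace function and Hopf algebras,
\emph{J. Algebra} \textbf{163} (1994), 583--622.

\bibitem{Sch} H.-J.~Schneider, \emph{Lectures on Hopf algebras}, Universidad
Nacional de C\'ordoba, 1995.

\bibitem{Tor} E.~Torti, Lagrange's theorem for a class of finite flat group
schemes over local Artin rings, \emph{Doc. Math.} (2025), doi:10.4171/DM/1055.

\bibitem{Vas} W.V.~Vasconcelos, On finitely generated flat modules,
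\emph{Trans. Amer. Math. Soc.} \textbf{138} (1969), 505--512.

\end{thebibliography}
\end{document}
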